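\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Af}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\HZ}{H\ZZ}
\newcommand{\tHZ}{\widetilde H\ZZ}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\WMS}{WMS}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
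\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The exact range of niceness]{The exact range of niceness for orbit spaces of unimodular rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $\neq 2$. We show
that van der Kallen's group structure on the orbit space of unimodular rows of
length $n$ over an affine $k$-algebra of dimension $d$ is nice whenever
$n \geq d-1$. The algebra may have arbitrary singularities, and the rows may be
taken relative to any ideal. For every $n$ with $3\leq n \leq d-2$ we give a
smooth counterexample, so the bound is the best possible.
\end{abstract}

\maketitle

\section{Introduction}

In topology the homotopy classes of maps from a complex of small dimension to a
sphere form an abelian group, Borsuk's cohomotopy group. Its addition is not, in
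general, induced by the multiplication of a complex coordinate. The two
operations differ by the Hopf map, which is stably of order two.

The algebraic counterpart of Borsuk's group is due to W.~van der Kallen
\cite{vdK1, vdK2}. If $A$ has dimension $d \leq 2n-4$, he put a group structure
on $\MSE_n(A,I) = \Um_n(A,I)/\E_n(A,I)$ in which
$$[(b,a_2,\ldots,a_n)] \ast [(a,a_2,\ldots,a_n)] =
[(a(b+p)-1,\,(b+p)a_2,\,a_3,\ldots,a_n)],$$
where $p$ is an inverse of $a$ modulo $(a_2,\ldots,a_n)$. The structure is called
\emph{nice} if this product is always $[(ab,a_2,\ldots,a_n)]$. Niceness fails
for some rings (see \cite{vdK1}, \S 4). For an affine algebra $A$ of dimension
$d$ over a perfect field $k$ of characteristic $\neq 2$, it has been proved in
the following situations.

\begin{itemize}
\item[1.] $n=d+1$ and ${\rm c.d.}_2\,k \leq 1$, by Garge and Rao \cite{GR}. The
hypothesis was relaxed to ${\rm c.d.}_2\,k\leq 2$ by J.~Fasel \cite{F3} for
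smooth $A$ with $d\geq 3$, and by Keshari and Sharma \cite{KS2} for all $A$ with
$d \geq 4$.

\item[2.] $n=d\geq 3$, $A$ smooth, and $k$ algebraically closed of characteristic
$\neq 2,3$. This is the main theorem of Gupta, Garge and Rao (\cite{GGR},
Theorems 6.8, 8.1, 8.2). Their ideal $I$ is principal when $d=3$.

\item[3.] $n=d\geq 4$, $k$ as in 2, and either $A$ normal or
$k=\overline{\mathbb F}_p$, by Keshari and Sharma \cite{KS1, KS2}.
\end{itemize}

To our knowledge the case $n=d$ was open for general $A$, and nothing was known
for $n<d$. In this paper we settle all lengths over an algebraically closed field
$k$ of characteristic $\neq 2$:

\begin{quote}
\emph{Let $n \geq 3$ and $d\leq 2n-4$. The group structure on $\MSE_n(A,I)$ is
nice for all affine $k$-algebras $A$ of dimension $d$ and all ideals $I$ if and
only if $n\geq d-1$.}
\end{quote}

The positive half, Theorem \ref{relative}, is proved as an elementary equivalence
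between two explicit rows, without assuming $d \leq 2n-4$. It therefore contains
2 and 3, including the case $d=3$. It also answers (\cite{GGR}, Question 8.5) for
local rings of closed points over $k$ of dimension at least $3$. The negative
half, Theorem \ref{counter}, gives a smooth rational example of dimension $n+2$.
Over $\mathbb C$ and for $n \geq 4$ this example is invisible to topology, since
every continuous map from its complex points to $S^{2n-1}$ is null-homotopic. We
have no result in characteristic $2$.

The proofs of 2 and 3 use Swan's Bertini theorem to cut down to a smooth
subvariety. For a general algebra the singular locus cannot be avoided in this
way. We cut down instead to a possibly singular threefold, and map it to the
smooth fourfold $xys+zt=1$, which carries the universal obstruction to niceness.
Gabber's affine base change theorem gives an \'etale neighbourhood of the image
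on which a certain class in $H^4_{\et}$ dies. This neighbourhood is smooth, so
$\Af^1$-homotopy theory applies to it. In \S 5 we show that the obstruction
vanishes there, using a divisibility theorem (\S 3) and an injective stability
theorem (\S 4). We return to rows in \S 6 and \S 7, and give the counterexample
in \S 8.

Several of the ideas come from earlier work. S.~Lerbet \cite{Ler} identified van
der Kallen's group of a smooth algebra with a motivic cohomotopy group. The role
of the Hopf element, through Morel's relation $[xy]=[x]+[y]+\eta[x][y]$, underlies
\cite{F3}. Passing to rows of length three and then to hermitian $K$-theory is
the method of Fasel, Rao and Swan \cite{FRS}. In \S 4 we follow Fasel's strategy
in \cite{F4} of showing that a group is both divisible and, by Suslin's factorial
theorem, of bounded exponent. The result of \S 3 is a variant of the comparison
theorems of M.~Levine \cite{L2} and of Bachmann, Elmanto and {\O}stv{\ae}r
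\cite{BEO}; we prove the form we need. In \S 8 we work over a function field,
control the points at infinity and spread out, as Mohan Kumar did in \cite{MK}.
The class we attach to a row is the Witt-valued form of the one in \cite{F2}.
Degrees of quadratic zero-cycles modulo transfers from the boundary were used for
affine quadrics by Ananyevskiy and Levine \cite{AL}.

\section{Preliminaries}

Rings are commutative with $1$, the field $k$ is algebraically closed of
characteristic $\neq 2$, and $n\geq 3$. For an ideal $I$ of a ring $R$, we write
$\Um_n(R,I)$ for the set of unimodular rows congruent to $e_1=(1,0,\ldots,0)$
modulo $I$. The group $\E_n(R,I)$ is the normal closure in $\E_n(R)$ of the
elementary matrices $E_{ij}(\lambda)$, $\lambda \in I$. We write $u\sim_I u'$ if
$u$ and $u'$ have the same class in $\MSE_n(R,I)=\Um_n(R,I)/\E_n(R,I)$. When
$I=R$ it is dropped from the notation.

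\begin{definition}\label{datum}
An \emph{$I$-datum} is a tuple $(a,b,a_2,\ldots,a_n,p)$ of elements of $R$ such
that $(a,a_2,\ldots,a_n)$ and $(b,a_2,\ldots,a_n)$ lie in $\Um_n(R,I)$ and
$ap-1\in Ia_2+\cdots+Ia_n$. When $I=R$ we call it a \emph{datum}. Its two rows are
$$\mu_n=(ab,a_2,\ldots,a_n),\qquad \nu_n=(a(b+p)-1,\,(b+p)a_2,\,a_3,\ldots,a_n).$$
\end{definition}

A suitable $p$ always exists: if $ap_0\equiv 1$ modulo $(a_2,\ldots,a_n)$, take
$p=1+(1-a)p_0$. Both $\mu_n$ and $\nu_n$ lie in $\Um_n(R,I)$. Indeed
$p\equiv 1$ modulo $I$, and modulo $(a_3,\ldots,a_n)$ we have $ap+a_2t=1$ for some
$t$, so that
\begin{equation}\label{matrix}
(a(b+p)-1,\,(b+p)a_2)=(b,a_2)\begin{pmatrix} a&a_2\\ -t&p\end{pmatrix}
\end{equation}
with a matrix of determinant $1$.

\begin{definition}
A group structure on $\MSE_n(R,I)$ \emph{obeys the $Vv$ rule} (the rule of
Vaserstein and van der Kallen) if
$[(b,a_2,\ldots,a_n)]\ast[(a,a_2,\ldots,a_n)]=[\nu_n]$ for every $I$-datum. It is
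\emph{nice} if this product is also $[\mu_n]$.
\end{definition}

All the group structures considered in \cite{GGR} obey this rule. It is shown in
(\cite{GGR}, \S 2) that niceness gives the analogous formula in every coordinate.

\begin{theorem}\label{vdk}{\rm (van der Kallen; \cite{vdK2}, Theorem 4.1; see
\cite{GGR}, \S 2 for the relative case)}
Let $R$ be noetherian of dimension at most $2n-4$. Then $\MSE_n(R,I)$ is an abelian
group under the $Vv$ rule, and $\MSE_n(R)$ is the universal weak Mennicke symbol
group $\WMS_n(R)$.
\end{theorem}

For a $k$-algebra $R$ let $\td(R)$ be the supremum of the transcendence degrees
over $k$ of the domains $R/\mathfrak p$. For an affine algebra this is the Krull
dimension. If $R'\subset R$ is a subalgebra then $\td(R')\leq\td(R)$, because
every minimal prime of $R'$ is contracted from $R$.

\medskip

We next fix the notation from $\Af^1$-homotopy theory \cite{MV, Mo}. Smooth schemes
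are separated and of finite type over $k$. The unstable, $S^1$-stable and
$\mathbb P^1$-stable homotopy categories are $\mathcal H(k)$, $\SH^{S^1}(k)$ and
$\SH(k)$. Pointed unstable homotopy classes are written $[-,-]_\bullet$, and stable
ones $[-,-]_{S^1}$ and $[-,-]$. A pointed space and its suspension spectra get the
same name. We write $\Sigma$ for the simplicial suspension, $\GG$ for $\GG_m$
pointed by $1$, and $\GG^j$ for its $j$-th smash power. Thus
$T=\Af^1/(\Af^1\setminus 0)\simeq\Sigma\GG$ and
$\Af^j\setminus 0\simeq\Sigma^{j-1}\GG^j$. The cofibre of multiplication by $2$ on a
spectrum $E$ is $E/2$. Connectivity always refers to $\Af^1$-homotopy sheaves.

\begin{theorem}\label{rows}{\rm (\cite{F2}, Theorem 2.1, with \cite{AHW},
Corollary 4.2.6)}
Let $S$ be a smooth affine scheme. Two rows in $\Um_n(k[S])$ are elementarily
equivalent if and only if they define the same morphism $S\to\Af^n\setminus 0$ in
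$\mathcal H(k)$.
\end{theorem}

\begin{theorem}\label{morel}{\rm (Morel; \cite{Mo}, Theorem 6.38, Corollary 6.43,
Theorem 6.61)}
Let $i\geq 2$ and $j,l\geq 1$.
\begin{enumerate}[\rm (a)]
\item The space $\Sigma^i\GG^j$ is $(i-1)$-connected, and
$[\Sigma^i\GG^l,\Sigma^i\GG^j]_\bullet=K^{MW}_{j-l}(k)$.
\item The fibre of the $S^1$-stabilisation map
$\Sigma^i\GG^j\to\Omega^\infty\Sigma^\infty(\Sigma^i\GG^j)$ is $(2i-2)$-connected.
\end{enumerate}
\end{theorem}

As $k$ is algebraically closed, $K_0^{MW}(k)=\ZZ$ and $K^{MW}_{-1}(k)=\W(k)=\ZZ/2$.
The self-map of $\Af^j\setminus 0$, $j \geq 3$, which raises one coordinate to the
$N$-th power has class $N\in\ZZ$ (\cite{Mo}, Lemma 3.14).

\begin{theorem}\label{etale}
\begin{enumerate}[\rm (a)]
\item {\rm (Artin)} If $Y$ is an affine scheme of finite type over $k$, then
$H^i_{\et}(Y,\ZZ/2)=0$ for $i>\dim Y$.
\item {\rm (Gabber \cite{Ga})} If $(C,\mathfrak a)$ is a henselian pair, then
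$H^i_{\et}(C,\ZZ/2)=H^i_{\et}(C/\mathfrak a,\ZZ/2)$ for all $i$.
\item {\rm (Voevodsky \cite{Vo})} For smooth $S$, the map
$H^{i,j}(S,\ZZ/2)\to H^i_{\et}(S,\ZZ/2)$ from motivic cohomology is injective for
$i\leq j+1$. It is bijective for all $i$ if $j\geq\dim S$.
\end{enumerate}
\end{theorem}

Part (c) is the identity $\ZZ/2(j)=\tau_{\leq j}R\pi_*\mu_2^{\otimes j}$, where $\pi$
is the map from the \'etale to the Zariski site. By (a), the truncation has no effect
on $S$ when $j\geq \dim S$.

\section{Divisibility of stable cohomotopy in large weight}

A spectrum in $\SH(k)$ is \emph{very effective} if it lies in the class generated
under homotopy colimits and extensions by the spectra $X_+$, $X$ smooth. It is
equivalent to ask that it be effective and connective (\cite{B1}, \S 3). Smash
products of very effective spectra are very effective. Let $\one$ be the sphere
spectrum, $\HZ$ the motivic cohomology spectrum, and $\mathbf I^j$ the unramified
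sheaf of $j$-th powers of the fundamental ideal in the Witt ring. We collect the
known results that we need.

\begin{theorem}\label{inputs}
\begin{enumerate}[\rm (a)]
\item {\rm (Levine; \cite{L1}, Theorem 10.5.1)} The fibre of $\one\to\HZ$ has the form
$\GG\wedge F_1$ with $F_1$ very effective.
\item {\rm (Bachmann; \cite{B1}, Theorem 17)} The unit factors as
$\one\to\tHZ\to\HZ$. The fibre of the first map is $\Sigma F_2$ with $F_2$ very
effective. The fibre $J$ of the second is the homotopy module with
$[S_+,\Sigma^i\GG^j\wedge J]=H^i_{\rm Nis}(S,\mathbf I^{j+1})$.
\item {\rm (Riou; \cite{LYZ}, Appendix B)} After localising at $2$, every $X_+$ with
$X$ smooth lies in the thick subcategory generated by those with $X$ smooth and
projective. For $X$ smooth and projective, $X_+$ is strongly dual to the Thom
spectrum $\Th(-T_X)$ {\rm (see \cite{Ri})}.
\item {\rm (\cite{HKO}, Theorem 5.8)} The homotopy category of $\HZ/2$-modules is
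Voevodsky's category $\DM(k,\ZZ/2)$, and $\HZ/2\wedge X_+$ corresponds to the motive
$M(X)$.
\end{enumerate}
\end{theorem}

In (a), Levine's theorem that $\HZ$ is the zero slice of $\one$ says that $F_1$ is
effective. It is connective because $\mathbf K_*^{MW}\to\mathbf K_*^M$ is onto. In
(b), $\tHZ$ is the zeroth truncation of $\one$ for the effective homotopy
$t$-structure, which gives the assertion on $F_2$. Bachmann proves that
$\tHZ\to\HZ$ is an isomorphism on homotopy modules in non-zero degrees. In degree
zero it is $\mathbf K^{MW}_*\to\mathbf K^M_*$, with kernel $\mathbf I^{*+1}$.

\begin{proposition}\label{vanishing}
Let $V$ be a smooth affine scheme of dimension at most $m$, and let $E\in\SH(k)$ be
very effective. Then $[V_+,\Sigma^i\GG^m\wedge E/2]=0$ for all $i\geq 1$.
\end{proposition}

\begin{proof}
For any spectrum $E$ put $h^i(E)=[V_+,\Sigma^i\GG^m\wedge E/2]$. This is a
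cohomological functor which commutes with direct sums and depends only on the
$2$-localisation of $E$. Let $X$ be smooth.

\emph{Step 1: $h^i(J\wedge X_+)=0$ for all $i$.} By Theorem \ref{inputs}(c) we may take
$X$ projective and connected, of dimension $r$, and then
$$h^i(J\wedge X_+)=[V_+\wedge\Th(-T_X),\Sigma^i\GG^m\wedge J/2].$$
By Mayer--Vietoris it is enough to show, for each open $X'\subset X$ on which $T_X$
is trivial and each $i$, the vanishing of
$$[V_+\wedge X'_+\wedge T^{-r},\Sigma^i\GG^m\wedge J]
=H^{i+r}_{\rm Nis}(V\times X',\mathbf I^{m+r+1}).$$
The function fields of schemes \'etale over $V\times X'$ are $C_{m+r}$ fields, so
their $(m+r+1)$-fold Pfister forms are hyperbolic. Hence the sheaf
$\mathbf I^{m+r+1}$ is zero on $V\times X'$.

\emph{Step 2: $h^i(\HZ\wedge X_+)=0$ for $i\geq 1$.} By Theorem \ref{inputs}(d) this
group is $\Hom(M(V),M(X)(m)[m+i])$ in $\DM(k,\ZZ/2)$. \'Etale sheafification and
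Suslin rigidity (see \cite{CD}, \S 4) give an exact tensor functor $\rho$ from
$\DM(k,\ZZ/2)$ to the derived category of $\ZZ/2$-vector spaces. It satisfies
$\rho(\ZZ/2(1))=\ZZ/2$ and $\Hom(\rho M(S),\ZZ/2[j])=H^j_{\et}(S,\ZZ/2)$. We claim that
$$\Hom(M(V),M(X)(m)[j])\longrightarrow\Hom(\rho M(V),\rho M(X)[j])$$
is bijective for all $j$. By Theorem \ref{inputs}(c) we may again take $X$ projective
and connected of dimension $r$. By duality the map is then
$$H^{j+2r,m+r}(V\times X,\ZZ/2)\longrightarrow H^{j+2r}_{\et}(V\times X,\ZZ/2),$$
which is bijective by Theorem \ref{etale}(c). This proves the claim.

The homology of $\rho M(V)$ lies in degrees $\leq m$, by Theorem \ref{etale}(a). That
of $\rho M(X)[m+i]$ lies in degrees $\geq m+i$. So for $i \geq 1$ there is no non-zero
map between them.

\emph{Step 3.} By Steps 1 and 2, $h^i(\tHZ\wedge X_+)=0$ for $i\geq 1$. The spectra $E$
such that $h^i(\tHZ\wedge E)=0$ for all $i\geq 1$ form a class closed under sums,
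cofibres and extensions. So this class contains every very effective $E$. For such an
$E$ and $i\geq 1$, Theorem \ref{inputs}(b) gives a surjection
$h^{i+1}(F_2\wedge E)\to h^i(E)$. By iteration, $h^i(E)$ is a quotient of
$h^{i+m}(F_2^{\wedge m}\wedge E)$. This group is zero, because
$\GG^m\wedge F_2^{\wedge m}\wedge E/2$ is connective and $i+m$ exceeds the Nisnevich
cohomological dimension of $V$.
\end{proof}

We also need this before $\GG$ is inverted. Let $\SH^{S^1}(k)(m)$ be the localising
subcategory of $\SH^{S^1}(k)$ generated by the spectra $\GG^m\wedge X_+$. It has a
$t$-structure whose non-negative part is generated by the same spectra. Let
$\omega^\infty:\SH(k)\to\SH^{S^1}(k)$ be the right adjoint of stabilisation.

\begin{theorem}\label{hearts}{\rm (Bachmann \cite{B2}, proving \cite{BY},
Conjecture 6.10 for $m\geq 3$)}
For $m\geq 3$, the functor $E\mapsto\omega^\infty(\GG^m\wedge E)$ is an equivalence from
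the heart of the effective homotopy $t$-structure to the heart of
$\SH^{S^1}(k)(m)$. In particular every object of the latter heart has the form
$\omega^\infty(\GG^m\wedge E)$ with $E$ very effective.
\end{theorem}

\begin{corollary}\label{divisible}
Let $m\geq 3$ and let $V$ be a smooth affine scheme of dimension at most $m$. Then
$[V_+,\Sigma^i\GG^m]_{S^1}$ is $2$-divisible for all $i\geq 1$.
\end{corollary}

\begin{proof}
It suffices to show that $[V_+,\Sigma^i\GG^m/2]_{S^1}=0$. Let $C_j=\tau_{\geq j}\GG^m$,
the truncation being taken in $\SH^{S^1}(k)(m)$. Then $C_0=\GG^m$. By Theorem
\ref{hearts} there are triangles
$$C_{j+1}\to C_j\to\Sigma^j\omega^\infty(\GG^m\wedge E_j),\qquad j\geq 0,$$
with $E_j$ very effective. By adjunction and Proposition \ref{vanishing}, each map
$[V_+,\Sigma^iC_{j+1}/2]_{S^1}\to[V_+,\Sigma^iC_j/2]_{S^1}$ is onto. The generators
$\GG^m\wedge X_+$ are connective, so $C_j$ has no homotopy sheaves in degrees $<j$.
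Hence $[V_+,\Sigma^iC_j/2]_{S^1}=0$ for $j\geq m$.
\end{proof}

\section{Injective stability for classes of order two}

Put $Q=T\wedge(\Af^2\setminus 0)\simeq\Sigma^2\GG^3$, where $\Af^2\setminus 0$ is
pointed by $e_1$. For a space $S$ put
$$G(S)=[T\wedge S_+,Q]_\bullet .$$
Since $T\simeq\Sigma\GG$, this is a group. We write it multiplicatively.

We recall some facts on the spaces $X_r=\SL_{2r}/\Sp_{2r}$ and
$S_r=\SL_{2r+1}/\SL_{2r}$. The last column gives an equivalence
$S_r\simeq\Af^{2r+1}\setminus 0$. One has $X_{r+1}\cong\SL_{2r+1}/\Sp_{2r}$, and the
projection to $S_r$ gives an $\Af^1$-fibre sequence
\begin{equation}\label{fibre}
X_r\longrightarrow X_{r+1}\longrightarrow S_r .
\end{equation}
(See \cite{AF1} and (\cite{AF2}, \S 2.3). The spaces used there are
$\GL_{2r}/\Sp_{2r}\cong X_r\times\GG_m$.) In particular $X_2\cong S_1\simeq Q$.

By Schlichting and Tripathi (\cite{ST}, Theorem 8.4), $\GL/\Sp$ is the loop space of the
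third shifted Grothendieck--Witt space. Since hermitian $K$-theory is representable in
$\SH(k)$ \cite{Ho}, it follows that $\GL/\Sp$ is the infinite $\mathbb P^1$-loop space of
a spectrum. The colimit $X_\infty$ of the $X_r$ is a pointed retract of $\GL/\Sp$.

\begin{theorem}\label{suslin}{\rm (Suslin \cite{Su})}
If $(x_0,\ldots,x_j)$ is a unimodular row over a ring and $j\geq 1$, then
$(x_0^{j!},x_1,\ldots,x_j)$ can be completed to a matrix of determinant $1$.
\end{theorem}

\begin{theorem}\label{injective}
Let $V$ be a smooth affine scheme of dimension at most $4$. Let $\gamma\in G(V)$ satisfy
$\gamma^2=1$, and suppose that $\gamma$ becomes zero in $\SH(k)$. Then $\gamma=1$.
\end{theorem}

\begin{proof}
For a pointed space $Y$ let $\mathcal M(Y)$ be the derived space of pointed maps from
$\GG\wedge V_+$ to $Y$. Then $G(V)=\pi_1\mathcal M(X_2)$. For $2\leq r\leq\infty$ let
$\gamma_r\in\pi_1\mathcal M(X_r)$ be the image of $\gamma$; it satisfies $\gamma_r^2=1$.

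By adjunction, a stably trivial map followed by a pointed map to an infinite
$\mathbb P^1$-loop space is trivial. Hence $\gamma_\infty=1$. As $\GG\wedge V_+$ is
compact, $\gamma_r=1$ for some finite $r$. It remains to show, for $r\geq 2$, that
$\gamma_{r+1}=1$ implies $\gamma_r=1$. Put $D=\pi_2\mathcal M(S_r)$. By \eqref{fibre}
there is an exact sequence of groups
$$\pi_2\mathcal M(X_{r+1})\longrightarrow D\stackrel{\partial}{\longrightarrow}
\pi_1\mathcal M(X_r)\longrightarrow\pi_1\mathcal M(X_{r+1}).$$
So it is enough to prove that every element of $\partial(D)$ has odd order.

We have $S_r\simeq\Sigma^{2r}\GG^{2r+1}$. By Theorem \ref{morel}(b) the fibre $F$ of its
$S^1$-stabilisation map is $(4r-2)$-connected, hence $6$-connected. Since $\dim V\leq 4$,
the space $\mathcal M(F)$ is $2$-connected. Therefore
\begin{equation}\label{stable}
D=[\GG\wedge V_+,\Sigma^{2r-2}\GG^{2r+1}]_{S^1}.
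\end{equation}
This is a direct summand of $[(V\times\GG_m)_+,\Sigma^{2r-2}\GG^{2r+1}]_{S^1}$. Here
$\dim(V\times\GG_m)\leq 5\leq 2r+1$ and $2r-2\geq 1$. So $D$ is $2$-divisible by Corollary
\ref{divisible}.

Let $N=(2r)!$. Theorem \ref{suslin}, applied over $k[S_r]$, gives a morphism
$\sigma:S_r\to\SL_{2r+1}$ whose last column is the tautological column with its first
entry raised to the $N$-th power. The value of $\sigma$ at the base point fixes the last
basis vector. Multiplying $\sigma$ on the right by the inverse of this value, we make
$\sigma$ pointed without changing its last column. The composite
$$S_r\stackrel{\sigma}{\longrightarrow}\SL_{2r+1}\longrightarrow X_{r+1}\longrightarrow S_r$$
has class $N$. By \eqref{stable} it acts on $D$ as multiplication by $N$. Since it factors
through $X_{r+1}$, we get $\partial(ND)=0$.

Write $N=2^cN'$ with $N'$ odd. Then $N'D=N'2^cD=ND$, so $\partial(D)$ is killed by $N'$.
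\end{proof}

\section{The universal obstruction to niceness}

Consider the smooth affine fourfold
$$P=\Spec k[x,y,z,s,t]/(xys+zt-1).$$
On $P$ the element $ys$ is an inverse of $x$ modulo $z$. As in \eqref{matrix}, we put
$$\alpha=\begin{pmatrix}x&z\\-t&ys\end{pmatrix},\qquad \mu=(xy,z),\qquad
\nu=(y,z)\alpha=(x(y+ys)-1,\,(y+ys)z).$$
A morphism $\beta:S\to\Af^2\setminus 0$ extends to a pointed map on $S_+$. Smashing with
$T$ gives an element $\{\beta\}\in G(S)$. Put
$$\delta=\{\mu\}\{\nu\}^{-1}\in G(P).$$
A subscript $V$ will denote pull-back along a morphism $V\to P$.

\begin{lemma}\label{hopf}
There are a pointed map $\theta:P_+\to\Sigma\GG^3$ and an element $\epsilon$ of the group
$[T\wedge\Sigma\GG^3,Q]_\bullet=\ZZ/2$ such that $\delta=\epsilon\circ(T\wedge\theta)$. In
particular $\delta^2=1$.
\end{lemma}

\begin{proof}
Let $U=\Af^3\setminus\{xy=z=0\}$. The map $(x,y,z):P\to U$ is a Zariski locally trivial
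$\Af^1$-bundle, so we may regard $\delta$ as an element of $G(U)$. Let $U_1$ and $U_2$ be
the closed subschemes $x=1$ and $y=1$ of $U$. They meet in an affine line $L$. Let
$U'=U_1\cup U_2$, the union being taken as sheaves.

The open sets $xy\neq 0$ and $z\neq 0$ cover $U$. They exhibit $U$ as the join of
$\GG_m\times\GG_m$ with $\GG_m$, that is, as $\Sigma(\GG\times\GG)\wedge\GG$. The induced
covers of $U_1$, $U_2$ and $L$ give the same description with $\GG\times\GG$ replaced by
$1\times\GG$, $\GG\times 1$ and the base point. Therefore
$$U/U'\simeq\Sigma\big((\GG\times\GG)/(\GG\vee\GG)\big)\wedge\GG=\Sigma\GG^3 .$$
Let $\theta$ be the composite $P_+\to U_+\to U/U'$.

Over $U_1$ we have $\mu=(y,z)$ and $\alpha=E_{21}(-t)E_{12}(z)$, so $\mu$ and
$\nu=\mu\alpha$ are homotopic there. Over $U_2$ the rows $(1,\lambda z)\alpha$,
$\lambda\in\Af^1$, give a homotopy from $\mu=(x,z)$ to $\nu$. Thus $\delta$ is trivial in
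$G(U_1)$ and in $G(U_2)$. Since $L$ is contractible, the boundary map in the
Mayer--Vietoris sequence of $U'=U_1\cup_L U_2$ is trivial. Hence $\delta$ is trivial in
$G(U')$.

The cofibre sequence $U'_+\to U_+\to\Sigma\GG^3$ now shows that $\delta$ lies in the image
of the homomorphism $[T\wedge\Sigma\GG^3,Q]_\bullet\to G(U)$. By Theorem \ref{morel}(a) the
source is $[\Sigma^2\GG^4,\Sigma^2\GG^3]_\bullet=K^{MW}_{-1}(k)=\ZZ/2$.
\end{proof}

Composing $\theta$ with the unit of $\HZ/2$ gives a class in $H^{4,3}(P,\ZZ/2)$. Let
$\theta^{\et}\in H^4_{\et}(P,\ZZ/2)$ be its image.

\begin{proposition}\label{kill}
Let $V\to P$ be \'etale with $V$ affine. If $\theta^{\et}_V=0$, then $\delta_V=1$.
\end{proposition}

\begin{proof}
Theorem \ref{inputs}(a) gives an exact sequence
$$[V_+,\Sigma\GG^4\wedge F_1/2]\longrightarrow[V_+,\Sigma\GG^3/2]\longrightarrow
H^{4,3}(V,\ZZ/2).$$
The first group is zero by Proposition \ref{vanishing}, as $\dim V\leq 4$. The last group
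embeds in $H^4_{\et}(V,\ZZ/2)$ by Theorem \ref{etale}(c). So $\theta_V$ maps to zero in the
middle group, which means that $\theta_V=2\theta'$ for some
$\theta'\in[V_+,\Sigma\GG^3]$. By Lemma \ref{hopf}, in $\SH(k)$ we have
$$\delta_V=\epsilon\circ(T\wedge 2\theta')=(2\epsilon)\circ(T\wedge\theta')=0 .$$
Also $\delta_V^2=1$. Theorem \ref{injective} now gives $\delta_V=1$.
\end{proof}

The next lemma turns this into a statement about rows over an arbitrary algebra.

\begin{lemma}\label{specialise}
Let $V\to P$ be \'etale with $V$ affine, and suppose that $\delta_V=1$. Let $R$ be a
$k$-algebra, $f\in R$, and $g:k[V]\to R/fR$ a homomorphism of $k$-algebras. If
$u,u'\in R^2$ lift $g(\mu_V)$ and $g(\nu_V)$, then $(u,f)\sim(u',f)$ in $\Um_3(R)$.
\end{lemma}

\begin{proof}
The scheme $P$ is a smooth hypersurface, and an \'etale ring map is standard smooth
(\cite{St}, Tag 00U9). So $k[V]=k[Z_1,\ldots,Z_l]/(H_1,\ldots,H_m)$, where the Jacobian
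matrix of the $H_j$ has rank $m$ at every point of $V$. Put
$$\widetilde V=\Spec k[Z_1,\ldots,Z_l,Y_1,\ldots,Y_m,\tau]/(H_1-\tau Y_1,\ldots,H_m-\tau Y_m).$$
By the Jacobian criterion $\tau:\widetilde V\to\Af^1$ is smooth. Its zero fibre is
$V_0=V\times\Af^m$.

Lift the elements $g(Z_i)$ to $R$. The values of the $H_j$ at these lifts lie in $fR$, so we
obtain a homomorphism $k[\widetilde V]\to R$ with $\tau\mapsto f$. Choose lifts
$\tilde\mu,\tilde\nu\in k[Z_1,\ldots,Z_l]^2$ of $\mu_V,\nu_V$. Their images in $R^2$ agree
with $u,u'$ modulo $f$. It is therefore enough to prove that
$(\tilde\mu,\tau)\sim(\tilde\nu,\tau)$ over $k[\widetilde V]$. By Theorem \ref{rows} it is
enough to compare these rows in $\mathcal H(k)$.

Let $\kappa$ be the collapse map
$$\Af^3\setminus 0\longrightarrow(\Af^3\setminus 0)/(\Af^2\times\GG_m)
= T\wedge(\Af^2\setminus 0)_+\longrightarrow Q .$$
It is an equivalence, since it collapses the contractible subspace
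$(\Af^2\times\GG_m)\cup(e_1\times\Af^1)$. The morphism
$(\tilde\mu,\tau):\widetilde V\to\Af^3\setminus 0$ is transverse to the divisor where the
last coordinate vanishes. The inverse image of this divisor is $V_0$, and the last
coordinate pulls back to $\tau$. By the naturality of homotopy purity (\cite{MV}, \S 3,
Theorem 2.23), $\kappa\circ(\tilde\mu,\tau)$ is the composite
$$\widetilde V\longrightarrow\widetilde V/(\widetilde V\setminus V_0)\simeq
T\wedge(V_0)_+\longrightarrow T\wedge V_+\stackrel{\{\mu_V\}}{\longrightarrow}Q,$$
where the normal bundle of $V_0$ is trivialised by $\tau$. The same holds for $\nu$, with only
the last arrow changed. Since $\{\mu_V\}=\{\nu_V\}$, the two composites are equal.
\end{proof}

\section{Niceness of $\Um_n(A)/\E_n(A)$ for $n\geq d-1$}

We begin with rows of length three.

\begin{theorem}\label{three}
Let $R$ be a $k$-algebra, and let $a,b,a_2,a_3,s,t\in R$ satisfy $abs+a_2t\equiv 1$ modulo
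$a_3R$. Put $p=bs$. If $\td(R/a_3R)\leq 3$, then
$$(a(b+p)-1,\,(b+p)a_2,\,a_3)\sim(ab,a_2,a_3).$$
\end{theorem}

\begin{proof}
Put $B=R/a_3R$. If $B=0$ then $a_3$ is a unit and both rows are equivalent to $e_1$. Otherwise
let $\mathfrak a$ be the kernel of the homomorphism $k[P]\to B$ given by $(a,b,a_2,s,t)$. The
affine algebra $k[P]/\mathfrak a$ embeds in $B$, so its dimension is at most $3$.

By Theorem \ref{etale}(a) and (b), the henselisation of $k[P]$ along $\mathfrak a$ has
$H^4_{\et}(-,\ZZ/2)=0$. This henselisation is a filtered colimit of \'etale $k[P]$-algebras $C$
with $C/\mathfrak aC=k[P]/\mathfrak a$, and \'etale cohomology commutes with such colimits.
Hence $\theta^{\et}$ vanishes on $V=\Spec C$ for one of these algebras $C$. By Proposition
\ref{kill}, $\delta_V=1$.

The two rows in the statement, with their last entry removed, lift the images of $\nu_V$ and
$\mu_V$ under $C\to k[P]/\mathfrak a\to B$. Now apply Lemma \ref{specialise} with $f=a_3$.
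\end{proof}

To reach the hypothesis of Theorem \ref{three} we must move $a_3,\ldots,a_n$, and with them
$p$. When there is a group structure obeying the $Vv$ rule this is clearly harmless. The
following lemma shows that it is always harmless.

\begin{lemma}\label{move}
Let $(a,b,a_2,a_3,\ldots,a_n,p)$ and $(a,b,a_2,a_3',\ldots,a_n',p')$ be data over a
$k$-algebra $R$, with rows $\mu_n,\nu_n$ and $\mu_n',\nu_n'$. Suppose that
$a_j'-a_j\in(ab,a_2)$ for $3\leq j\leq n$. Then $\mu_n\sim\mu_n'$ and $\nu_n\sim\nu_n'$.
\end{lemma}

\begin{proof}
The first assertion is clear. For the second we pass to a universal example. Regard
$a,b,a_2,\ldots,a_n$ as coordinates on $\Af^{n+1}$, and let $\mathcal U$ be the open set where
$(ab,a_2,\ldots,a_n)\neq 0$. Let $\widetilde{\mathcal U}\subset\Af^{n+1}\times\Af^{2n}$ be the
affine scheme defined by
$$ap+\sum_{i=2}^na_iq_i=1,\qquad bp^*+\sum_{i=2}^na_iq_i^*=1 .$$
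The projection $\pi:\widetilde{\mathcal U}\to\mathcal U$ is a Zariski locally trivial bundle of
affine spaces, hence an isomorphism in $\mathcal H(k)$. The formula for $\nu_n$ defines a
morphism $\widetilde{\mathcal U}\to\Af^n\setminus 0$.

The additive group $\Af^{2n-4}$ acts on $\mathcal U$ by adding multiples of $ab$ and $a_2$ to
$a_3,\ldots,a_n$. Put
$$S=\{(u,\lambda,u')\in\widetilde{\mathcal U}\times\Af^{2n-4}\times\widetilde{\mathcal U}
\;:\;\pi(u')=\lambda\cdot\pi(u)\}.$$
This scheme is affine. It is smooth, being a bundle of affine spaces over
$\widetilde{\mathcal U}\times\Af^{2n-4}$. Scaling $\lambda$ gives a homotopy between the maps
$\pi(u)$ and $\pi(u')$ from $S$ to $\mathcal U$. So the projections
$u,u':S\to\widetilde{\mathcal U}$ agree in $\mathcal H(k)$. By Theorem \ref{rows},
$\nu_n(u)\sim\nu_n(u')$ over $k[S]$. The two given data come from an $R$-point of $S$, and the
lemma follows.
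\end{proof}

\begin{theorem}\label{absolute}
Let $A$ be a $k$-algebra with $\td(A)\leq n+1$. Then $\mu_n\sim\nu_n$ for every datum over $A$.
\end{theorem}

\begin{proof}
A datum is defined over a finitely generated subalgebra. So we may assume that $A$ is affine of
dimension at most $n+1$.

Since $(ab,a_2,\ldots,a_n)$ is unimodular, there is an $h\in(ab,a_2)$ with $h\equiv 1$ modulo
$(a_3,\ldots,a_n)$. By prime avoidance we can choose successively $a_j'\in a_j+hA$, for
$j=3,\ldots,n$, so that $a_j'$ lies in no minimal prime of $A_h/(a_3',\ldots,a_{j-1}')$. Then
$$\dim A_h/(a_3',\ldots,a_n')\leq(n+1)-(n-2)=3 .$$
Moreover $(h,a_3',\ldots,a_n')=(h,a_3,\ldots,a_n)=A$, so $h$ is already a unit in
$A/(a_3',\ldots,a_n')$. Thus $\dim A/(a_3',\ldots,a_n')\leq 3$, and there are $s,t\in A$ with
$abs+a_2t\equiv 1$ modulo $(a_3',\ldots,a_n')$.

By Lemma \ref{move} we may replace the datum by $(a,b,a_2,a_3',\ldots,a_n',bs)$. Apply Theorem
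\ref{three} to $R=A/(a_4',\ldots,a_n')$, where $R=A$ if $n=3$. It gives a matrix in $\E_3(R)$
carrying the first three entries of $\nu_n$ to those of $\mu_n$. Lift this matrix to $\E_3(A)$
and apply it to $\nu_n$. The result differs from $\mu_n$ only in the first three entries, and
there by elements of $(a_4',\ldots,a_n')$. Further elementary operations remove the difference.
\end{proof}

\begin{corollary}
Let $A$ be an affine $k$-algebra of dimension $d\leq\min\{n+1,2n-4\}$. Then the group structure on
$\MSE_n(A)$ is nice, and $\MSE_n(A)=\WMS_n(A)$ is also the universal Mennicke symbol group
$\MS_n(A)$.
\end{corollary}

\begin{proof}
Niceness follows from Theorems \ref{vdk} and \ref{absolute}. It says that
$\Um_n(A)\to\MSE_n(A)$ is a Mennicke symbol. Any two classes have representatives which differ
only in the first entry (\cite{vdK3}, Lemma 3.2). So every Mennicke symbol induces a homomorphism
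on $\MSE_n(A)$.
\end{proof}

\section{Niceness in the relative case}

In \cite{GGR} the relative case needed a separate argument, because the excision ring of a smooth
algebra is in general singular. Theorem \ref{absolute} has no smoothness hypothesis, so we can use
an excision ring directly. For an ideal $I$ of a $k$-algebra $A$, let $k\oplus I$ be the
$k$-algebra with product $(\lambda,i)(\lambda',i')=(\lambda\lambda',\lambda i'+\lambda'i+ii')$. The
following lemma is the analogue over $k$ of a part of van der Kallen's excision theorem
(\cite{vdK1}, Theorem 3.21).

\begin{lemma}\label{excision}
Let $R=k\oplus I$. The map $\MSE_n(R,I)\to\MSE_n(R)$ is injective.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\SL_n(k)$ be the stabiliser of the row $e_1$. It is generated by the
$E_{ij}(\lambda)$ with $i\geq 2$ and $\lambda\in k$. It normalises $\E_n(R,I)$, and so acts on
$\MSE_n(R,I)$. We claim that the action is trivial. If $i,j\geq 2$ and $u\in\Um_n(R,I)$, then
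$$uE_{ij}(\lambda)=uE_{1j}(\lambda u_i)E_{ij}(\lambda(1-u_1))\sim_Iu .$$
The remaining generators are commutators $E_{i1}(\lambda)=[E_{ij}(\lambda),E_{j1}(1)]$ with
$j\neq 1,i$. So they too lie in the kernel of the action.

Now let $u,u'\in\Um_n(R,I)$ and $u'=u\varepsilon$ with $\varepsilon\in\E_n(R)$. The reduction
$\overline\varepsilon$ of $\varepsilon$ modulo $I$ lies in $\Gamma$. Since $R\to k$ is split,
Suslin's lemma (see \cite{GGR}, Lemma 3.3) gives
$\varepsilon\overline\varepsilon^{\,-1}\in\E_n(R)\cap\SL_n(R,I)=\E_n(R,I)$. Hence
$u'=(u\varepsilon\overline\varepsilon^{\,-1})\overline\varepsilon\sim_Iu$.
\end{proof}

\begin{theorem}\label{relative}
Let $k$ be an algebraically closed field of characteristic $\neq 2$, and let $n\geq 3$. Let $A$ be
an affine $k$-algebra of dimension $d\leq n+1$, or more generally any $k$-algebra with
$\td(A)\leq n+1$. Let $I$ be any ideal of $A$. Then for every $I$-datum,
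$$(a(b+p)-1,\,(b+p)a_2,\,a_3,\ldots,a_n)\in(ab,a_2,\ldots,a_n)\E_n(A,I).$$
Consequently any group structure on $\MSE_n(A,I)$ which obeys the $Vv$ rule is nice. In particular,
for $A$ affine of dimension $d$, van der Kallen's groups $\MSE_d(A,I)$, $d\geq 4$, and
$\MSE_{d-1}(A,I)$, $d\geq 6$, are nice.
\end{theorem}

\begin{proof}
Let $R=k\oplus I$. The map $(\lambda,i)\mapsto(\lambda,\lambda+i)$ embeds $R$ in $k\times A$, so
$\td(R)\leq n+1$. We have $a,b,p\in 1+I$ and $a_2,\ldots,a_n\in I$, so these elements lift to $R$ in
the evident way. The relation $ap-1\in\sum Ia_j$ holds in $R$. So does a similar relation for $b$, by
the remark after Definition \ref{datum}. Thus we get an $I$-datum over $R$.

By Theorem \ref{absolute} its two rows are equivalent under $\E_n(R)$. By Lemma \ref{excision} they
are equivalent under $\E_n(R,I)$. The homomorphism $R\to A$, $(\lambda,i)\mapsto\lambda+i$, carries
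$\E_n(R,I)$ into $\E_n(A,I)$, and the result follows.
\end{proof}

The next corollary answers (\cite{GGR}, Question 8.5) for geometric local rings.

\begin{corollary}
Let $R$ be the localisation of an affine $k$-algebra at a maximal ideal, with $\dim R=d\geq 3$, and
let $I$ be an ideal of $R$. Then any group structure on $\MSE_d(R[X],I[X])$ which obeys the $Vv$ rule
is nice.
\end{corollary}

\begin{proof}
We have $\td(R[X])=d+1$, so Theorem \ref{relative} applies with $n=d$.
\end{proof}

We can also extend (\cite{GGR}, Corollary 8.3), by the method of (\cite{GGR}, Corollary 4.6).

\begin{corollary}
Let $A$ be an affine $k$-algebra of dimension $d\leq\min\{n+1,2n-4\}$, and let $I$ be an ideal of $A$.
If $\sigma\in\SL_n(A,I)\cap\E_{n+1}(A,I)$, then $e_1\sigma\sim_Ie_1$.
\end{corollary}

\begin{proof}
By (\cite{vdK2}, Theorem 2.2) there are $u\in I$, $q\in A$ and a row $v$ of length $n-1$ with entries
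in $I$ such that $e_1\sigma\sim_I(1+uq,v)$ and $(1+uq,qv)\sim_Ie_1$. Put $q'=-uq^2\in I$. Since
$q-q'=q(1+uq)$, we have $(1+uq,qv)\sim_I(1+uq,q'v)$.

By niceness in each coordinate, $[(1+uq,q'v)]$ is the product of $[(1+uq,v)]$ and of classes of rows
which contain both $1+uq$ and $q'$. The identity $(1+uq)(1-uq)-uq'=1$ holds in $k\oplus I$. So these
rows are trivial in $\MSE_n(k\oplus I)$, and hence in $\MSE_n(A,I)$ by Lemma \ref{excision}. Therefore
$[e_1\sigma]=[(1+uq,q'v)]=[e_1]$.
\end{proof}

\section{Failure of niceness: size $(d-2)$}

Put $e=n-1$ and
$$A_n=k[r^{\pm1},s^{\pm1},t^{\pm1},x_1,y_1,\ldots,x_e,y_e]\big/(x_i^2-ty_i^2-1\;:\;1\leq i\leq e).$$
This is a smooth rational affine domain of dimension $n+2$. Write $y=(y_1,\ldots,y_e)$ and
$$a=1+(r-1)\prod_{i=1}^e\frac{1+x_i}{2}.$$
On the subscheme $y=0$ each $x_i$ is $\pm1$. There $a=r$ if all the $x_i$ are $1$, and $a=1$ otherwise.
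So $(a,y)\in\Um_n(A_n)$.

Let $K$ be the perfect closure of $k(r,s,t)$, and write $\langle\!\langle c\rangle\!\rangle$ for the form
$\langle1,-c\rangle$. The Pfister form
$\langle\!\langle r\rangle\!\rangle\langle\!\langle s\rangle\!\rangle\langle\!\langle t\rangle\!\rangle$
is anisotropic over $k(r,s,t)$. By Springer's theorem on extensions of odd degree, it is non-zero in the
Witt ring $\W(K)$.

Let $C$ be the affine conic $x^2-ty^2=1$ over $K$, and let $X=C^e$. There is an obvious homomorphism
$A_n\to K[X]$. Let $Z\subset X$ be the subscheme $y=0$. It consists of $2^e$ reduced rational points.

\begin{lemma}\label{invariant}
There are a map $\Phi:\MSE_n(K[X])\to\W(K)$ and elements $j_z\in K^*$, for $z\in Z$, such that for every
$f \in K[X]$ with $(f,y)$ unimodular,
$$\Phi(f,y)=\langle\!\langle t\rangle\!\rangle\sum_{z\in Z}\langle j_z\rangle\,
\langle\!\langle f(z)\rangle\!\rangle .$$
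\end{lemma}

\begin{proof}
Let $\mathbf W$ be the unramified Witt sheaf on smooth $K$-schemes. Its cohomology is homotopy invariant,
is computed by the Gersten--Witt complex, and has push-forwards along proper maps (see \cite{F1}).

Let $\Lambda\cong\GG_m$ be the punctured first coordinate axis in $\Af^n_K\setminus 0$, with coordinate
$\lambda$. The other $e$ coordinates trivialise its normal bundle. By purity
$$H^e_\Lambda(\Af^n_K\setminus 0,\mathbf W)=H^0(\Lambda,\mathbf W).$$
Let $\xi\in H^e(\Af^n_K\setminus 0,\mathbf W)$ be the image of
$\langle\!\langle\lambda\rangle\!\rangle$. A row $v\in\Um_n(K[X])$ gives a class
$v^*\xi\in H^e(X,\mathbf W)$. By homotopy invariance this class depends only on the elementary orbit of
$v$. The morphism $v=(f,y)$ is transverse to $\Lambda$, and $v^{-1}(\Lambda)=Z$. So for this row $v^*\xi$
is the class of the cycle $\sum_{z\in Z}\langle\!\langle f(z)\rangle\!\rangle[z]$, each point being
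oriented by $y_1,\ldots,y_e$.

Let $\overline C$ be the projective closure of $C$, let $\overline X=\overline C^{\,e}$, and let $\omega$
be the canonical bundle of $\overline X$. Since $X$ is a torus, we may fix a trivialisation of $\omega$
over $X$. The Gersten--Witt complex shows that the restriction
$$H^e(\overline X,\mathbf W(\omega))\longrightarrow H^e(X,\mathbf W)$$
is onto, and that its kernel is generated by cycles supported at closed points of
$\overline X\setminus X$. Now $\overline C\setminus C=\Spec K(\sqrt t)$. So $t$ is a square in the residue
field of every point of $\overline X\setminus X$, and $\langle\!\langle t\rangle\!\rangle$ annihilates the
kernel.

The push-forward $\deg:H^e(\overline X,\mathbf W(\omega))\to\W(K)$ is $\W(K)$-linear. Hence
$\langle\!\langle t\rangle\!\rangle\deg$ factors through $H^e(X,\mathbf W)$. We define $\Phi(v)$ to be its
value on $v^*\xi$. The stated formula holds with $j_z$ the ratio at $z$ of
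$dy_1\wedge\cdots\wedge dy_e$ to the chosen trivialisation of $\omega$, up to a sign that does not depend
on $f$.
\end{proof}

\begin{theorem}\label{counter}
Let $n\geq 3$. The rows $(a,y_1,\ldots,y_{n-1})$ and $(sa,y_1,\ldots,y_{n-1})$ are not elementarily
equivalent over $A_n$. Consequently, for every $d\geq n+2$ there is a smooth rational affine $k$-algebra
$A$ of dimension $d$ such that $\MSE_n(A)$ has no nice group structure.
\end{theorem}

\begin{proof}
Since $s$ is a unit, $(s,y)\sim e_1\sim(1,y)$. So $\Phi(s,y)=\Phi(1,y)=0$. In $\W(K)$ one has
$\langle\!\langle c\rangle\!\rangle+\langle\!\langle s\rangle\!\rangle-\langle\!\langle sc\rangle\!\rangle
=\langle\!\langle c\rangle\!\rangle\langle\!\langle s\rangle\!\rangle$ for all $c\in K^*$. Let $o\in Z$ be
the point where all the $x_i$ are $1$. Lemma \ref{invariant} gives
\begin{align*}
\Phi(a,y)-\Phi(sa,y)&=\Phi(a,y)+\Phi(s,y)-\Phi(sa,y)\\
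&=\langle\!\langle t\rangle\!\rangle\sum_{z\in Z}\langle j_z\rangle\,
\langle\!\langle a(z)\rangle\!\rangle\langle\!\langle s\rangle\!\rangle\\
&=\langle j_o\rangle\,\langle\!\langle r\rangle\!\rangle\langle\!\langle s\rangle\!\rangle
\langle\!\langle t\rangle\!\rangle\neq 0 .
\end{align*}
So the two rows are inequivalent over $K[X]$, and therefore over $A_n$.

Let $A$ be the polynomial ring over $A_n$ in $d-n-2$ variables. The rows remain inequivalent over $A$, as
one sees by setting the variables equal to $0$. A nice group structure on $\MSE_n(A)$ would give
$$[(sa,y)]=[(s,y)]\ast[(a,y)]=[(1,y)]\ast[(a,y)]=[(a,y)],$$
which is a contradiction.
\end{proof}

Theorems \ref{relative} and \ref{counter} together give the statement in the Introduction.

\begin{corollary}
Let $n\geq 3$ and $d\leq 2n-4$. The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\MSE_n(A,I)$ is nice for every affine $k$-algebra $A$ of dimension $d$ and every ideal $I$.
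\item $\MSE_n(A)$ is nice for every smooth affine $k$-algebra $A$ of dimension $d$.
\item $n\geq d-1$.
\end{enumerate}
\end{corollary}

\begin{remark}
The algebra $K[X]$ is smooth of dimension $e$ over a perfect field with ${\rm c.d.}_2\,K=3$. The proof of
Theorem \ref{counter} shows that $\MSE_{e+1}(K[X])$ is not nice. So the hypothesis
${\rm c.d.}_2\leq 2$ in the theorems of \cite{F3} and \cite{KS2} on rows of length $d+1$ cannot be relaxed
either.
\end{remark}

\begin{question}
Does Theorem \ref{relative} hold over an algebraically closed field of characteristic $2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL} A. Ananyevskiy, M. Levine, \emph{Combing a hedgehog over a field}, Algebr. Geom. (2025).

\bibitem{AF1} A. Asok, J. Fasel, \emph{Splitting vector bundles outside the stable range and
$\Af^1$-homotopy sheaves of punctured affine spaces}, J. Amer. Math. Soc. 28 (2015).

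\bibitem{AF2} A. Asok, J. Fasel, \emph{Algebraic vs. topological vector bundles on spheres},
arXiv:1402.4156.

\bibitem{AHW} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\Af^1$-homotopy
theory II}, Geom. Topol. 22 (2018).

\bibitem{B1} T. Bachmann, \emph{The generalized slices of Hermitian $K$-theory}, J. Topol. 10 (2017);
arXiv:1610.01346.

\bibitem{B2} T. Bachmann, \emph{The zeroth $\mathbb P^1$-stable homotopy sheaf of a motivic space},
J. Inst. Math. Jussieu 22 (2023); arXiv:2003.12021.

\bibitem{BEO} T. Bachmann, E. Elmanto, P. A. {\O}stv{\ae}r, \emph{Stable motivic invariants are
eventually \'etale local}, arXiv:2003.04006.

\bibitem{BY} T. Bachmann, M. Yakerson, \emph{Towards conservativity of $\GG_m$-stabilization},
Geom. Topol. 24 (2020).

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016).

\bibitem{F1} J. Fasel, \emph{Groupes de Chow--Witt}, M\'em. Soc. Math. Fr. 113 (2008).

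\bibitem{F2} J. Fasel, \emph{Some remarks on orbit sets of unimodular rows}, Comment. Math. Helv. 86
(2011).

\bibitem{F3} J. Fasel, \emph{Mennicke symbols, $K$-cohomology and a Bass--Kubota theorem}, Trans. Amer.
Math. Soc. 367 (2015).

\bibitem{F4} J. Fasel, \emph{Suslin's cancellation conjecture in the smooth case}, arXiv:2111.13088.

\bibitem{FRS} J. Fasel, R. A. Rao, R. G. Swan, \emph{On stably free modules over affine algebras},
Publ. Math. IH\'ES 116 (2012).

\bibitem{Ga} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87
(1994).

\bibitem{GR} A. Garge, R. A. Rao, \emph{A nice group structure on the orbit space of unimodular rows},
$K$-Theory 38 (2008).

\bibitem{GGR} A. Gupta, A. Garge, R. A. Rao, \emph{A nice group structure on the orbit space of
unimodular rows-II}, J. Algebra 407 (2014); arXiv:1211.6871.

\bibitem{Ho} J. Hornbostel, \emph{$\Af^1$-representability of hermitian $K$-theory and Witt groups},
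Topology 44 (2005).

\bibitem{HKO} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive
characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem{vdK1} W. van der Kallen, \emph{A group structure on certain orbit sets of unimodular rows},
J. Algebra 82 (1983).

\bibitem{vdK2} W. van der Kallen, \emph{A module structure on certain orbit sets of unimodular rows},
J. Pure Appl. Algebra 57 (1989).

\bibitem{vdK3} W. van der Kallen, \emph{From Mennicke symbols to Euler class groups},
arXiv:math/0010226.

\bibitem{KS1} M. K. Keshari, S. Sharma, \emph{Nice group structure on the elementary orbit space of
unimodular rows}, arXiv:2104.09784.

\bibitem{KS2} M. K. Keshari, S. Sharma, \emph{Applications of Swan's Bertini theorem to unimodular
rows}, arXiv:2112.11132.

\bibitem{Ler} S. Lerbet, \emph{Motivic stable cohomotopy and unimodular rows}, arXiv:2206.11688.

\bibitem{L1} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).

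\bibitem{L2} M. Levine, \emph{A comparison of motivic and classical stable homotopy theories},
J. Topol. 7 (2014).

\bibitem{LYZ} M. Levine, Y. Yang, G. Zhao, \emph{Algebraic elliptic cohomology theory and flops I},
with an appendix by J. Riou, Math. Ann. 375 (2019); arXiv:1311.2159.

\bibitem{MK} N. Mohan Kumar, \emph{Stably free modules}, Amer. J. Math. 107 (1985).

\bibitem{Mo} F. Morel, \emph{$\Af^1$-algebraic topology over a field}, Lecture Notes in Math. 2052,
Springer, 2012.

\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\Af^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90
(1999).

\bibitem{Ri} J. Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math.
Acad. Sci. Paris 340 (2005).

\bibitem{ST} M. Schlichting, G. S. Tripathi, \emph{Geometric models for higher Grothendieck--Witt groups
in $\Af^1$-homotopy theory}, Math. Ann. 362 (2015); arXiv:1309.5818.

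\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem{Su} A. A. Suslin, \emph{On stably free modules}, Mat. Sb. 102 (1977).

\bibitem{Vo} V. Voevodsky, \emph{Motivic cohomology with $\ZZ/2$-coefficients}, Publ. Math. IH\'ES 98
(2003).

\end{thebibliography}

\end{document}
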